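\documentclass[a4paper,11pt]{amsart}
\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\Hi}{\mathcal H}

\begin{document}
\title[Integral means and the Hilbert matrix]{Integral means of weighted composition operators and the norm of the Hilbert matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Dostani\'c, Jevti\'c and Vukoti\'c ($p\ge4$) and of Bo\v{z}in and Karapetrovi\'c ($2<p<4$), the Hilbert matrix operator has norm $\pi/\sin(2\pi/p)$ on the Bergman space $A^p$. We give a short proof that treats all $p>2$ at once. Poisson's formula yields an estimate for integral means, and H\"older's inequality then reduces the upper bound to $p/2+2/p\ge2$. We also include a brief derivation of the results of Lindstr\"om, Miihkinen and Wikman on the Korenblum spaces.
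\end{abstract}

\maketitle

\section{Introduction}

The study of the Hilbert matrix operator $\Hi$ on Hardy spaces began with Diamantopoulos and Siskakis \cite{DS}, who wrote it as an integral of weighted composition operators $T_t$. Diamantopoulos \cite{D} used this representation to show that $\Hi$ is bounded on the Bergman space $A^p$ for $p>2$, with norm at most $\pi/\sin(2\pi/p)$ when $p\ge4$. Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} proved the corresponding lower bound for every $p>2$ and conjectured that
\[
\|\Hi\|_{A^p\to A^p}=\frac{\pi}{\sin(2\pi/p)}
\]
holds for $2<p<4$ as well. This was confirmed by Bo\v{z}in and Karapetrovi\'c \cite{BK}. Their proof combines the monotonicity of integral means with a Beta function inequality, which they verify by Sturm's theorem. Lindstr\"om, Miihkinen and Wikman \cite{LMW} replaced Sturm's theorem by an inequality of Bhayo and S\'andor \cite{BS}, keeping the rest of the scheme and a division into cases at $p=5/2$ and $p=2+\sqrt3$. They also determined the norm on the Korenblum space $H^\infty_\alpha$ for $\alpha\le2/3$ and bounded it for $2/3<\alpha<1$.

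Later work has concentrated on weighted Bergman spaces. For $p$ near $2$, the method of Dai \cite{Da2}, as described in \cite{BTW,LLPWZ}, again requires locating a sign change of an auxiliary function and checking a Beta function inequality. The variant of Bao, Tian and Wulan \cite{BTW} needs no sign change, but does not reach $p$ near $2$. Wulan, Zhou and Zhu \cite{WZZ} treat even integers $p$ by a Schur test on Taylor coefficients.

The aim of this note is to prove the norm formula for all $p>2$ without cases, sign changes or monotonicity of integral means. The only inequality needed for the Beta integral comes from rescaling the variable, as in \cite{LMW}. The new ingredient is Lemma \ref{means}, which compares the mean of $|T_tf|^p$ over one circle with the mean of $|f|^p$ over a suitably chosen second circle. Its proof adapts the classical harmonic majorant proof of Littlewood's subordination theorem \cite[Chapter 1]{Du}. Among earlier arguments, that of \cite{WZZ} seems closest in outcome; see Remark \ref{weighted}. In the last section we recover the Korenblum space results of \cite{LMW} from a single extremal function.

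\section{Preliminaries}

Let $\D$ be the open unit disc and $dA$ the area measure on $\D$, normalized to have mass one. For $2<p<\infty$ and $0<\alpha<1$, the spaces $A^p$ and $H^\infty_\alpha$ consist of the analytic functions on $\D$ for which, respectively,
\[
\|f\|_{A^p}=\Big(\int_\D|f|^p\,dA\Big)^{1/p}\qquad\text{and}\qquad
\|f\|_{H^\infty_\alpha}=\sup_{z\in\D}\,(1-|z|^2)^\alpha|f(z)|
\]
are finite. It is convenient to index integral means by the \emph{square} of the radius. We put
\[
m(x,f)=\frac1{2\pi}\int_0^{2\pi}|f(\sqrt x\,e^{i\theta})|^p\,d\theta,
\qquad\text{so that}\qquad \|f\|_{A^p}^p=\int_0^1m(x,f)\,dx .
\]

For $0<t<1$ define
\[
\omega_t(z)=\frac1{1-(1-t)z},\qquad \phi_t=t\,\omega_t,\qquad T_tf=\omega_t\cdot(f\circ\phi_t).
\]
The function $\phi_t$ increases from $t$ to $1$ on $[0,1]$, and for $z\in\D$
\begin{equation}\label{phi}
|\phi_t(z)|\le\phi_t(|z|),\qquad 1-\phi_t(z)=(1-t)(1-z)\,\omega_t(z),\qquad \phi_t'(z)=\frac{1-t}{t}\,\phi_t(z)^2 .
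\end{equation}
If $f(z)=\sum_k a_kz^k$ belongs to one of the spaces above, then the Hilbert matrix operator has the standard representations
\begin{equation}\label{rep}
\Hi f(z)=\sum_{n=0}^\infty\Big(\sum_{k=0}^\infty\frac{a_k}{n+k+1}\Big)z^n
=\int_0^1\frac{f(s)}{1-sz}\,ds=\int_0^1T_tf(z)\,dt;
\end{equation}
see \cite{DS,D}. Indeed, $|f(z)|\le C(1-|z|)^{-\gamma}$ for some $\gamma<1$. The primitive of $z^nf(z)$ is therefore H\"older continuous on $\overline\D$ \cite[Chapter 5]{Du}, so its Taylor series converges at $1$ and the inner sum equals $\int_0^1s^nf(s)\,ds$. The two integrals in \eqref{rep} are analytic in $z$, and for $0\le z<1$ the substitution $s=\phi_t(z)$ turns one into the other.

Finally, for $0<a<1$ we write
\[
\psi_a(t)=t^{a-1}(1-t)^{-a},\qquad B_a=\int_0^1\psi_a(t)\,dt=\frac{\pi}{\sin(\pi a)} .
\]
Substituting $t=ys$, as in the proof of \cite[Lemma 3.3]{LMW}, we see that
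\begin{equation}\label{beta}
\int_0^y\psi_a(t)\,dt=y^a\int_0^1s^{a-1}(1-ys)^{-a}\,ds\le B_a\,y^a,\qquad 0<y<1 .
\end{equation}

\section{The norm on the Bergman spaces $A^p$}

The earlier proofs change variables in the area integral of $|T_tf|^p$ and then enlarge the disc $\phi_t(\D)$ to an annulus. We work on one circle at a time instead.

\begin{lem}\label{means}
Let $p\ge2$, let $f$ be analytic in $\D$, and let $0<t,x<1$. Then, with $y=\phi_t(x)$,
\[
m(x,T_tf)\le\frac{t^{1-p}}{1-t}\;y^{p/2}\,m(y,f).
\]
\end{lem}

\begin{proof}
Put $r=\sqrt x$ and $R=\sqrt y$. The identity
\[
(1-(1-t)r)^2-t\,(1-(1-t)r^2)=(1-t)(1-r)^2
\]
shows that $\phi_t(r)^2<\phi_t(r^2)=R^2$. Hence $|\phi_t(z)|<R$ and $|\omega_t(z)|<R/t$ for $|z|\le r$.

The function $u(w)=|1-w|^2|f(w)|^p=|(1-w)^{2/p}f(w)|^p$ is subharmonic in $\D$. Let $h$ be the harmonic function in $|w|<R$ with boundary values $u$, so that $u\le h$ there. By \eqref{phi} and $p\ge2$,
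\begin{equation}\label{point}
|T_tf(z)|^p=\frac{|\omega_t(z)|^{p-2}}{(1-t)^2}\,\frac{u(\phi_t(z))}{|1-z|^2}
\le\frac{(R/t)^{p-2}}{(1-t)^2}\,\frac{h(\phi_t(z))}{|1-z|^2},\qquad |z|=r .
\end{equation}
For a disc $|z|<\rho$ with $\rho<1$, the Poisson kernel at the point $\rho^2$ is $(1-\rho^2)/|1-\rho e^{i\theta}|^2$. Apply Poisson's formula first to $h\circ\phi_t$ with $\rho=r$, and then to $h$ with $\rho=R$:
\[
\frac{1-x}{2\pi}\int_0^{2\pi}\frac{h(\phi_t(re^{i\theta}))}{|1-re^{i\theta}|^2}\,d\theta
=h(\phi_t(x))=h(y)
=\frac{1-y}{2\pi}\int_0^{2\pi}\frac{u(Re^{i\theta})}{|1-Re^{i\theta}|^2}\,d\theta .
\]
The last expression is $(1-y)\,m(y,f)$. Averaging \eqref{point} over $|z|=r$ therefore gives
\[
m(x,T_tf)\le\frac{(R/t)^{p-2}}{(1-t)^2}\,\frac{1-y}{1-x}\,m(y,f),
\]
and $(1-y)/(1-x)=(1-t)y/t$ by \eqref{phi}.
\end{proof}

We can now prove the theorem of \cite{DJV} and \cite{BK}. The lower bound is the usual test function argument, going back to \cite{DJV}, and is included for completeness.

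\begin{thm}\label{main}
For every $2<p<\infty$,
\[
\|\Hi\|_{A^p\to A^p}=\frac{\pi}{\sin(2\pi/p)} .
\]
\end{thm}

\begin{proof}
Put $a=2/p$.

\emph{Upper bound.} Let $f\in A^p$. Integrate Lemma \ref{means} over $0<x<1$ and substitute $y=\phi_t(x)$, for which $dx=\frac{t}{1-t}\,y^{-2}\,dy$. Since $\psi_a(t)^p=t^{2-p}(1-t)^{-2}$, we get
\begin{equation}\label{Tt}
\|T_tf\|_{A^p}^p\le\psi_a(t)^p\int_t^1y^{p/2-2}\,m(y,f)\,dy .
\end{equation}
By \eqref{rep} and H\"older's inequality, $|\Hi f(z)|^p\le B_a^{p-1}\int_0^1\psi_a(t)^{1-p}\,|T_tf(z)|^p\,dt$. We integrate this over $\D$ and use \eqref{Tt}, Tonelli's theorem and \eqref{beta}:
\[
\|\Hi f\|_{A^p}^p\le B_a^{p-1}\int_0^1y^{p/2-2}\,m(y,f)\int_0^y\psi_a(t)\,dt\,dy
\le B_a^p\int_0^1y^{p/2+2/p-2}\,m(y,f)\,dy .
\]
As $p/2+2/p\ge2$, the right-hand side is at most $B_a^p\,\|f\|_{A^p}^p$.

\emph{Lower bound.} For $a/2\le\gamma<a$ the function $f_\gamma(z)=(1-z)^{-\gamma}$ lies in $A^p$. By \eqref{phi} and \eqref{rep},
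\[
\Hi f_\gamma(z)=g(\gamma,z)f_\gamma(z),\qquad g(\gamma,z)=\int_0^1(1-t)^{-\gamma}(1-(1-t)z)^{\gamma-1}\,dt .
\]
The integrand is dominated by $t^{a/2-1}(1-t)^{-a}$, so $g$ is continuous on $[a/2,a]\times\overline\D$, and $g(a,1)=B_a$. Let $\gamma\uparrow a$. Then $\|f_\gamma\|_{A^p}\to\infty$ by Fatou's lemma, because $(1-z)^{-a}\notin A^p$, while the $f_\gamma$ are uniformly bounded outside each neighbourhood of $1$. Thus the probability measures $d\mu_\gamma=|f_\gamma|^p\,dA/\|f_\gamma\|_{A^p}^p$ concentrate at $1$, and
\[
\frac{\|\Hi f_\gamma\|_{A^p}^p}{\|f_\gamma\|_{A^p}^p}=\int_\D|g(\gamma,z)|^p\,d\mu_\gamma(z)\longrightarrow B_a^p .\qedhere
\]
\end{proof}

The integral in \eqref{Tt} is that of $|w|^{p-4}|f(w)|^p$ over the annulus $\sqrt t<|w|<1$. The corresponding inner radius is $t^2$ in \cite{BK} and $t/(2-t)$ in \cite{BTW}. With $\sqrt t$, averaging in $t$ absorbs the singular factor $|w|^{p-4}$ completely, which is why no further estimates are required.

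\begin{rem}\label{weighted}
The proof also applies to the space $A^p_\beta$, where
\[
\|f\|_{A^p_\beta}^p=(\beta+1)\int_0^1m(x,f)(1-x)^\beta\,dx .
\]
Let $\beta>-1$, $p>\max\{2,2+\beta\}$ and $a=(2+\beta)/p$. Since $1-x=\frac{t}{1-t}\cdot\frac{1-y}{y}$, Lemma \ref{means} gives
\[
\|T_tf\|_{A^p_\beta}^p\le\psi_a(t)^p\,(\beta+1)\int_t^1y^{p/2-2-\beta}\,m(y,f)(1-y)^\beta\,dy .
\]
The rest of the argument is unchanged as long as $p/2-2-\beta+a\ge0$. Consequently
\[
\|\Hi\|_{A^p_\beta\to A^p_\beta}=\frac{\pi}{\sin((2+\beta)\pi/p)}
\qquad\text{for } p>2,\quad -1<\beta\le\frac{(p-2)^2}{2(p-1)} .
\]
This is the value conjectured by Karapetrovi\'c \cite{K}. For even integers $p$, exactly this range was obtained in \cite[Theorem 1.3]{WZZ}, by a hypergeometric computation that involves the same substitution $y=\phi_t(x)$. Lemma \ref{means} extends it to all real $p>2$. In particular the case $-1<\beta<0$, $2<p<2(2+\beta)$ is covered, which belongs to a range listed as open in \cite{BTW}. Some restriction on $\beta$ is necessary, by the counterexample in \cite{WZZ}.
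\end{rem}

\section{The norm on the Korenblum spaces $H^\infty_\alpha$}

The results in this section are those of \cite{LMW}. The approach, which expresses the norm as a supremum along a radius, follows an idea of Dai \cite{Da1}, and we claim no novelty for it.

Let $0<\alpha<1$. The function $F(z)=(1-z^2)^{-\alpha}$ has norm one in $H^\infty_\alpha$. If $\|f\|_{H^\infty_\alpha}\le1$, then $|T_tf(z)|\le T_tF(|z|)$ by \eqref{phi}. Writing $K_t(r)=(1-r^2)^\alpha\,T_tF(r)$, we conclude that
\begin{equation}\label{sup}
\|T_t\|_{H^\infty_\alpha\to H^\infty_\alpha}=\sup_{0\le r<1}K_t(r),\qquad
\|\Hi\|_{H^\infty_\alpha\to H^\infty_\alpha}=\sup_{0\le r<1}\int_0^1K_t(r)\,dt .
\end{equation}
Moreover, \eqref{phi} gives
\begin{equation}\label{K}
K_t(r)=\psi_\alpha(t)\,s^{1-\alpha}\Big(\frac{1+r}{1+s}\Big)^\alpha,\qquad s=\phi_t(r).
\end{equation}
In particular $K_t(r)\to\psi_\alpha(t)$ as $r\to1$. To state the results for $\alpha>2/3$, put $t_\alpha=\frac{3\alpha-2}{4\alpha-2}$ and
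\begin{gather*}
G_t(x)=(1-x)^{2\alpha-1}\Big(\frac{1-t+x}{(1-t)^2(1+t-x)}\Big)^\alpha,\\
x_0(t)=\frac{\alpha+(2\alpha-1)t-\sqrt{(1-\alpha)^2+2\alpha(2\alpha-1)t}}{2\alpha-1}.
\end{gather*}

\begin{lem}\label{korT}
The norm of $T_t$ on $H^\infty_\alpha$ equals $G_t(x_0(t))$ if $\alpha>2/3$ and $t<t_\alpha$. In all other cases it equals $\psi_\alpha(t)$.
\end{lem}

\begin{proof}
Since $1+r\le2\le(1+s)/\sqrt s$, formula \eqref{K} gives $K_t(r)\le\psi_\alpha(t)\,s^{1-3\alpha/2}$. Together with the limit as $r\to1$, this settles the case $\alpha\le2/3$.

Let $\alpha>2/3$ and $x=(1-t)r$. Then $K_t(r)=G_t(x)$, and for $0\le x\le1-t$
\[
\frac{G_t'(x)}{G_t(x)}=\frac{q(x)}{(1-x)(1-(x-t)^2)},\qquad q(x)=(2\alpha-1)(x-t)^2-2\alpha x+1 .
\]
The quadratic $q$ decreases on $[0,1]$, with $q(0)>0$ and $q(1-t)=2t(4\alpha-2)(t-t_\alpha)$. If $t\ge t_\alpha$, the maximum of $G_t$ on $[0,1-t]$ is therefore $G_t(1-t)=\psi_\alpha(t)$. If $t<t_\alpha$, the maximum is attained at the smaller root of $q$, which is $x_0(t)$.
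\end{proof}

\begin{thm}
If $0<\alpha\le2/3$, then $\|\Hi\|_{H^\infty_\alpha\to H^\infty_\alpha}=\pi/\sin(\pi\alpha)$. If $2/3<\alpha<1$, then
\[
\frac{\pi}{\sin(\pi\alpha)}\le\|\Hi\|_{H^\infty_\alpha\to H^\infty_\alpha}
\le\int_0^{t_\alpha}G_t(x_0(t))\,dt+\int_{t_\alpha}^1t^{\alpha-1}(1-t)^{-\alpha}\,dt .
\]
\end{thm}

\begin{proof}
Letting $r\to1$ in \eqref{sup} and using Fatou's lemma, we find that the norm is at least $B_\alpha$. By \eqref{sup} it is at most $\int_0^1\|T_t\|_{H^\infty_\alpha\to H^\infty_\alpha}\,dt$, and Lemma \ref{korT} gives the stated upper bounds.
\end{proof}

\end{document}
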